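# A short proof of the exact theorem on cyclic subsets of regular Dirac graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Draganić, Keevash and Müyesser proved that, for large $n$, the number of cyclic subsets of an $(n+1)$-regular graph on $2n$ vertices is minimised by $K_{n-1,n+1}$ with a 2-factor added to the larger part. We give a short proof that uses only textbook results. The main new ingredient is a greedy path-growing argument in a random induced subgraph. The proof also determines the asymptotic gap between the extremal family and all other graphs.

## 1. Introduction

A set of vertices of a graph $G$ is *cyclic* if it is the vertex set of a cycle. Let $\mathrm{Cyc}(G)$ be the number of cyclic sets, and let $p(G)=\mathrm{Cyc}(G)/2^{|V(G)|}$. Erdős and Faudree [6] asked whether $p(G)$ is bounded away from zero for $(n+1)$-regular graphs on $2n$ vertices.

Let $\mathcal G_n$ be the family of graphs obtained from $K_{n-1,n+1}$ by adding a 2-factor inside the larger part. Equivalently, these are the $(n+1)$-regular graphs on $2n$ vertices that have an independent set of size $n-1$. Draganić, Keevash and Müyesser [5] answered the question by showing that, for large $n$, the minimum of $\mathrm{Cyc}(G)$ is attained in $\mathcal G_n$. We prove their theorem in the following form.

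**Theorem 1.** *Let $G$ be an $(n+1)$-regular graph on $2n$ vertices.*

*(a) If $G\in\mathcal G_n$, then $\displaystyle p(G)=\frac12+\frac{3/2+o(1)}{\sqrt{\pi n}}$.*

*(b) If $G\notin\mathcal G_n$, then $\displaystyle p(G)\ge\frac12+\frac{7/4-o(1)}{\sqrt{\pi n}}$. The constant $7/4$ is best possible.*

*In particular, for all sufficiently large $n$ we have $\mathrm{Cyc}(G)\ge\min_{G'\in\mathcal G_n}\mathrm{Cyc}(G')$, and every minimiser lies in $\mathcal G_n$.*

Part (a) and the last sentence are due to [5]. What is new is the proof and, as a by-product, the sharp constant in (b).

**Previous work.** To our knowledge, the proof in [5] is the only earlier one. Later papers treat tournaments [8], clique factors [12], and regular graphs at or below Dirac's threshold [10].

The proof in [5] relies on four substantial results:

- the Krivelevich–Lee–Sudakov classification of Dirac graphs;
- the Komlós–Sárközy–Szemerédi stability version of Dirac's theorem;
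- the Frieze–Kannan regularity lemma;
- Alon's asymptotic linear arboricity theorem.

It then needs two embedding arguments, two different constructions of linear forests, and a case analysis in which vertices are moved across a cut.

**This proof.** We use none of those four results and no lemma of [5]. We keep three ideas from [5]. In a nearly bipartite graph, linear forests inside the sides correct the imbalance of a random set. Regularity forces a product inequality between the two sides. When both sides have large forests, a normal approximation finishes the proof.

The simplifications are as follows.

1. One greedy process, valid in every graph, supplies the large linear forests (Lemma 5). It replaces the extraction of bounded-degree subgraphs, linear arboricity, and the separate argument with Hall's theorem.
2. Hamiltonicity follows from Dirac's long cycle theorem and the Bondy–Chvátal closure. Graphs close to two cliques need no separate treatment.
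3. Vertices with many neighbours on both sides are given a side only after the random set is chosen. The two sides then play symmetric roles, and the exact result reduces to one formula (Lemma 7).

## 2. Notation and standard tools

Throughout, $G$ is an $(n+1)$-regular graph on a set $V$ of $2n$ vertices, $n$ is large, and all asymptotic estimates are uniform in $G$. The set $S\subseteq V$ is uniformly random, so $p(G)=\mathbb P(G[S]\text{ is Hamiltonian})$. We write $e(U)$ for the number of edges inside $U$, and $d(v,U)=|N(v)\cap U|$.

The graph $G$ has $n(n+1)$ edges, and deleting a vertex destroys at most $n+1$ of them. Hence
$$e(U)\ge (n+1)(|U|-n)\qquad\text{for all }U\subseteq V. \tag{1}$$

A *linear forest* is a union of vertex-disjoint paths. For $A\subseteq V$, let $L_A$ be the largest number of edges of a linear forest in $G[S\cap A]$, and put
$$D_A=|S\cap A|-|S\setminus A|,\qquad q(A)=\mathbb P(D_A>L_A).$$
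Let $Z_r$ have the distribution $\mathrm{Bin}(2r,\frac12)-r$. If $|A|=n+k$, then $D_A$ is distributed as $Z_n+k$, because $|S\cap A|+|V\setminus(S\cup A)|$ is $\mathrm{Bin}(2n,\frac12)$.

Besides Chebyshev's inequality and Stirling's formula, we use the following results.

- **Dirac [4].** A 2-connected graph with $N$ vertices and minimum degree $\delta$ has a cycle of length at least $\min(N,2\delta)$.
- **Closure [1].** In a graph on $N\ge3$ vertices, joining two vertices whose degrees sum to at least $N$ does not change whether the graph is Hamiltonian.
- **Bounded differences [2, Chapter 6].** If adding or removing one vertex changes $f(S)$ by at most $c$, then $\mathbb P(|f-\mathbb Ef|>cn^{0.6})\le2e^{-n^{0.2}}$.
- **Efron–Stein [2, Chapter 3].** For every $f$, we have $\operatorname{Var}f\le\frac12\,\mathbb E\sum_{v}\big(f(S)-f(S\setminus\{v\})\big)^2$.
- **Berry–Esseen [7, Section XVI.5].** Uniformly in $t$, we have $\mathbb P(Z_n>t\sqrt n)=Q(t)+O(n^{-1/2})$, where $Q(t)=\pi^{-1/2}\int_t^\infty e^{-u^2}\,du$.

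## 3. Reduction to two sparse sets

The first lemma is a special case of a theorem of Nash-Williams [11]. We include its short proof.

**Lemma 2.** *A 2-connected non-Hamiltonian graph with $N$ vertices and minimum degree $\delta>3N/7$ has an independent set of size $\delta$.*

*Proof.* Orient a longest cycle $C$, and write $^+$ for the successor map on $C$. By Dirac's theorem, $|C|\ge2\delta$.

Suppose that $uv$ is an edge disjoint from $C$. The sets $N_C(u)$, $N_C(u)^+$ and $N_C(v)^{++}$ are pairwise disjoint. Otherwise we could lengthen $C$ by inserting $u$, by inserting $vu$, or by replacing one vertex with $vu$. Thus $|C|\ge3(\delta-N+|C|)$. This gives $3N\ge3\delta+2|C|\ge7\delta$, a contradiction.

So a vertex $u\notin C$ has all its neighbours on $C$. The set $N(u)^+$ is independent. Indeed, if $a^+b^+$ were an edge with $a,b\in N(u)$, then replacing $aa^+$ and $bb^+$ by $aub$ and $a^+b^+$ would lengthen $C$. ∎

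Given a partition of a graph into two sides, the *cross-degree* of a vertex is its number of neighbours on the other side. The next proof uses the classical device of turning one side into a clique (cf. [3]).

**Lemma 3.** *Let $H$ be a graph with vertex partition $X,Y$, where $|X|\ge|Y|\ge2$, and let $d>0$. Suppose that*

*(i) every vertex has cross-degree at least $d$;*

*(ii) on each side, more than $|X|/2$ vertices have cross-degree greater than $|X|-d$;*

*(iii) $H[X]$ contains a linear forest $F$ with exactly $|X|-|Y|$ edges.*

*Then $H$ is Hamiltonian.*

*Proof.* Let $H'$ consist of $F$, the edges of $H$ between $X$ and $Y$, and all pairs inside $Y$. A Hamilton cycle of $H'$ has exactly $|X|-|Y|$ more edges inside $X$ than inside $Y$. Only $|X|-|Y|$ edges are available inside $X$, so the cycle uses none inside $Y$ and lies in $H$. It therefore suffices to show that $H'$ is Hamiltonian.

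Since $Y$ is a clique in $H'$, closure lets us join two vertices on opposite sides whenever their cross-degrees sum to more than $|X|$. By (i), we may join each vertex described in (ii) to the whole of the other side. All cross-degrees now exceed $|X|/2$, so we may add every remaining pair between $X$ and $Y$.

Regarded as a spanning forest of $X$, the forest $F$ consists of $|Y|$ paths, some possibly trivial. Alternating these paths with the vertices of $Y$ gives a Hamilton cycle. ∎

**Proposition 4.** *Either $p(G)=1-o(1)$, or there are disjoint sets $A,B\subseteq V$, each inducing a graph of maximum degree at most $2n^{0.9}$, such that*
$$p(G)\ge1-q(A)-q(B)-O(1/n).$$

*Proof.* **Case 1: every set of $n-1$ vertices spans more than $n^{1.7}$ edges.**

We first show that $G[S]$ is 2-connected with probability $1-o(1)$. Given non-adjacent vertices $u,v$, take a maximal family of internally disjoint $u$–$v$ paths of length 2 or 3. Let $w$ be their total number of inner vertices. If $w<n$, choose $X\subseteq N(u)$ and $Y\subseteq N(v)$, each of size $n-w$, avoiding these inner vertices. By maximality, $X$ and $Y$ are disjoint and no edge joins them. By (1),
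$$(n-w)(n-w-1)\ge e(X\cup Y)\ge(n+1)(n-2w),$$
that is, $w^2+3w\ge2n$. So in any case $w\ge\sqrt n$, and there are at least $\sqrt n/2$ paths.

The interiors of these paths lie in $S$ independently, each with probability at least $1/4$. Hence at least two do so with probability $1-e^{-\Omega(\sqrt n)}$. A union bound over $u,v$ gives 2-connectivity.

By bounded differences, with probability $1-o(1)$ we also have $|S|\le n+n^{0.6}$ and, for every $v$,
$$d(v,S)\ge \frac n2-n^{0.6},\qquad |S\setminus N(v)|\le\frac n2+n^{0.6},\qquad e(S\setminus N(v))\ge\frac{n^{1.7}}4-n^{1.6}.$$
Suppose that all this holds but $G[S]$ is not Hamiltonian. Lemma 2 gives an independent set $I\subseteq S$ with $|I|\ge n/2-n^{0.6}$. For $v\in I$, the set $S\setminus N(v)$ consists of $I$ and at most $2n^{0.6}$ other vertices. It therefore spans at most $2n^{1.6}$ edges, a contradiction. Thus $p(G)=1-o(1)$.

**Case 2: some set $U$ of $n-1$ vertices has $e(U)\le n^{1.7}$.**

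Put $W=V\setminus U$. By regularity, exactly $2e(U)$ pairs between $U$ and $W$ are non-edges, and $e(W)=e(U)+n+1$. Define
$$A=\{v\in V:d(v,U)\le n^{0.9}\},\qquad B=\{v\in V:d(v,W)\le n^{0.9}\}.$$
These sets are disjoint. Let $R=(U\setminus A)\cup(W\setminus B)$. Then
$$|R|\le \frac{2e(U)+2e(W)}{n^{0.9}}=O(n^{0.8}).$$
Outside $R$, the set $A$ agrees with $U$ and $B$ agrees with $W$. So $G[A]$ and $G[B]$ have maximum degree at most $n^{0.9}+|R|\le2n^{0.9}$.

With probability $1-O(1/n)$, we have $\big||S\cap T|-|T|/2\big|\le n^{0.6}$ for every set $T$ of the form $U$, $W$, $N(v)\cap U$ or $N(v)\cap W$. It suffices to show that every such $S$ with $D_A\le L_A$ and $D_B\le L_B$ is cyclic.

The rest of the argument is symmetric in $(A,U)$ and $(B,W)$, so assume $|S\cap A|\ge|S\cap B|$. Choose $X$ as follows.

- If $|S\cap A|\ge|S|/2$, let $X=S\cap A$.
- Otherwise $|S\setminus B|>|S|/2$, and we choose $X$ with $S\cap A\subsetneq X\subseteq S\setminus B$ and $|X|=\lceil|S|/2\rceil$.

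Let $Y=S\setminus X$. Outside $R$, the sets $X,Y$ agree with $S\cap U$ and $S\cap W$ respectively, so both have size $n/2+O(n^{0.8})$. We check the conditions of Lemma 3 for $G[S]$ with $d=n^{0.9}/3$.

(i) Every vertex outside $A$ has at least $n^{0.9}/2-n^{0.6}-|R|\ge d$ neighbours in $X$. Likewise, every vertex outside $B$ has at least $d$ neighbours in $Y$. This suffices, as $Y\cap A=X\cap B=\emptyset$.

(ii) There are at most $2e(U)+2n|R|=O(n^{1.8})$ non-edges between $X$ and $Y$. So all but $O(n^{0.9})$ vertices have cross-degree greater than $|Y|-d/2\ge|X|-d$.

(iii) For the first choice of $X$, we have $|X|-|Y|=D_A\le L_A$. For the second, $|X|-|Y|\le1$, and $X$ spans an edge because it contains a vertex outside $A$.

Hence $S$ is cyclic. ∎

## 4. Three estimates

The first estimate is the key step. It says that deleting about $2\,\mathbb EL_A$ vertices from $A$ leaves very few edges. It does not use regularity.

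**Lemma 5.** *For every $A\subseteq V$ and every integer $K\ge1$, there is a set $C\subseteq A$ with*
$$(1-2^{-K})\Big(|C|+\frac{e(A\setminus C)}K\Big)\le2\,\mathbb EL_A.$$
*Moreover, $\operatorname{Var}L_A\le2\,\mathbb EL_A$.*

*Proof.* We work in $G[A]$ and reveal, one vertex at a time, which vertices belong to $S$. (Revealing a random set along a search is a familiar technique in percolation; see [9].)

Whenever a vertex $v$ is found to be in $S$, reveal its unrevealed neighbours one by one until one is found in $S$ or none is left. If one is found, call it the *successor* of $v$ and continue from it. When no such search is in progress, reveal any unrevealed vertex. Make all choices according to a fixed ordering of $A$.

Each vertex has at most one successor and at most one predecessor, and successors are revealed later than their predecessors. So the edges from vertices to their successors form a linear forest in $G[S\cap A]$.

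Let $d^+(v)$ be the number of neighbours of $v$ that are revealed after $v$. Condition on the history up to the moment just before $v$ is revealed. This history determines those $d^+(v)$ neighbours. The vertex $v$ receives a successor exactly when $v$ and at least one of them lie in $S$, which has conditional probability $\frac12(1-2^{-d^+(v)})$. Therefore
$$2\,\mathbb EL_A\ge\mathbb E\sum_{v\in A}\big(1-2^{-d^+(v)}\big).$$
Fix an outcome in which the sum is at most $2\,\mathbb EL_A$, and let $C=\{v\in A:d^+(v)\ge K\}$. Counting each edge at its earlier end gives $e(A\setminus C)\le\sum_{v\in A\setminus C}d^+(v)$. By concavity, $1-2^{-j}\ge(1-2^{-K})\min(1,j/K)$ for all $j\ge0$. The first assertion follows.

For the variance, let $F$ be a largest linear forest in $G[S\cap A]$. Removing $v$ from $S$ cannot increase $L_A$, and decreases it by at most $d_F(v)\le2$. Since $\sum_v d_F(v)^2\le4L_A$, the Efron–Stein inequality gives the bound. ∎

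**Lemma 6.** *If $0<\xi\le\eta$ and $\xi\eta\ge0.245$, then $Q(\xi)+Q(\eta)\le\frac12-0.009\min(\xi,1)$.*

*Proof.* On $[0,\infty)$ the function $Q$ is decreasing and convex. We have $Q(0)=\frac12$, $Q(\frac12)=0.2397\ldots<0.24$ and $Q(1)=0.0786\ldots<0.08$. This settles the case $\xi\ge\frac12$. By convexity it also gives
$$Q(t)\le0.5-0.52t\ \text{ on }[0,\tfrac12],\qquad Q(t)\le0.4-0.32t\ \text{ on }[\tfrac12,1].$$
Since $t(a-bt)\le a^2/(4b)$ for $b>0$, we get $tQ(t)\le\frac18$ on $[0,1]$. For $t\ge1$,
$$tQ(t)\le\pi^{-1/2}\int_1^\infty ue^{-u^2}\,du=\frac1{2e\sqrt\pi}<\frac18.$$
Thus $Q(\eta)\le1/(8\eta)\le0.511\xi$. For $\xi\le\frac12$, add this to $Q(\xi)\le0.5-0.52\xi$. ∎

**Lemma 7.** *Let $|A|=n+k$, and let $M$ be a matching of $m\ge0$ edges inside $A$, where $m+|k|=O(n^{1/3})$. Let $M_S$ be the number of edges of $M$ contained in $S$. Then*
$$\mathbb P(D_A\le M_S)=\frac12+\frac{m/4-k+1/2+o(m+|k|+1)}{\sqrt{\pi n}}.$$

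*Proof.* Let $J\sim\mathrm{Bin}(m,\frac14)$ count the edges of $M$ disjoint from $S$. The vertices of $M$ contribute $m-J$ to $D_A-M_S$. The other $2n-2m$ vertices contribute an independent variable distributed as $Z_{n-m}+k-m$. So the probability in question is $\mathbb P(Z_{n-m}\le J-k)$.

By Stirling's formula, $\mathbb P(Z_{n-m}=j)=(1+o(1))/\sqrt{\pi n}$ uniformly for integers $j=O(n^{1/3})$. As $Z_{n-m}$ is symmetric, for such $j$ we have
$$\mathbb P(Z_{n-m}\le j)=\frac12+(1+o(1))\frac{j+1/2}{\sqrt{\pi n}}.$$
Put $j=J-k$ and average over $J$. ∎

## 5. Proof of Theorem 1

### Lower bounds

We may assume that the second alternative of Proposition 4 holds, with sets $A$ and $B$. Define
$$x=\mathbb E(L_A-D_A),\qquad y=\mathbb E(L_B-D_B).$$
By symmetry, assume $x\le y$. Write $|A|=n+k$, so that $x=\mathbb EL_A-k$.

**Step 1: estimates for one side.** If $k\ge0$, then $G[A]$ has minimum degree at least $k+1$, and so at least $(k+1)n/2$ edges. Its maximum degree is at most $2n^{0.9}$. Choosing edges greedily shows that
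$$\text{if }k\ge0,\text{ then }G[A]\text{ has a matching of at least }(k+1)n^{0.1}/8\text{ edges.} \tag{2}$$
Each of these edges lies in $S$ with probability $1/4$, so $k+1=o(\mathbb EL_A)$ when $k\ge0$. If instead $k\le-1$, then $x=\mathbb EL_A+|k|$ and $1-k\le2|k|$. In both cases $x\ge1$ and
$$|k|\le x,\qquad \mathbb EL_A\le2x,\qquad 2\,\mathbb EL_A+1-k\le(2+o(1))x. \tag{3}$$

If $D_A>L_A$, then either $D_A-k>0.99x$ or $L_A<\mathbb EL_A-0.01x$. By Lemma 5 and (3), $\operatorname{Var}L_A\le4x$. Chebyshev's inequality therefore gives
$$q(A)\le\mathbb P(Z_n>0.99x)+O(1/x). \tag{4}$$
The corresponding statements hold for $B$ and $y$.

**Step 2: the product inequality.** We claim that
$$y>n^{2/3}\qquad\text{or}\qquad xy\ge\big(\tfrac14-o(1)\big)n. \tag{5}$$
Suppose that $x\le y\le n^{2/3}$. Apply Lemma 5 to $A$ with $K=\lceil\log n\rceil$. Put $X=A\setminus C$ and $s=n+1-|X|=|C|+1-k$. By (3),
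$$s\le(2+o(1))x,\qquad e(X)=O(x\log n)=o(n).$$
In particular, (1) forces $|X|\le n$, so $s>0$. In the same way we find $Y\subseteq B$ with $e(Y)=o(n)$ such that $t=n+1-|Y|$ satisfies $0<t\le(2+o(1))y$.

Applying (1) to $X\cup Y$ gives
$$e(X)+e(Y)+(n+1-s)(n+1-t)\ge(n+1)(n+2-s-t).$$
This simplifies to $st\ge n+1-e(X)-e(Y)=(1-o(1))n$, which proves (5).

**Step 3: the case $x\ge n^{1/3}$.** Here either alternative in (5) gives $xy\ge(\frac14-o(1))n$. Put $\xi=0.99x/\sqrt n$ and $\eta=0.99y/\sqrt n$. Then $\xi\ge0.99n^{-1/6}$. Also $\xi\eta\ge0.245$, because $0.99^2/4>0.245$. By (4), Berry–Esseen and Lemma 6,
$$q(A)+q(B)\le Q(\xi)+Q(\eta)+O(n^{-1/3})\le\tfrac12-\Omega(n^{-1/6}).$$
So $p(G)\ge\frac12+\Omega(n^{-1/6})$, which is more than we need.

**Step 4: the case $x<n^{1/3}$.** Now (5) gives $y\ge n^{2/3}/5$. By (4) and bounded differences, $q(B)=O(n^{-2/3})$. For every matching $M$ in $G[A]$ we have $M_S\le L_A$, and so
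$$p(G)\ge\mathbb P(D_A\le M_S)-O(n^{-2/3}).$$
By (3), $|k|<n^{1/3}$. We apply Lemma 7 to a matching whose size $m$ is given in the table. The matching in the first row exists by (2).

| Case | $m$ | $\theta=m/4-k+1/2$ |
|---|---|---|
| $k\ge0$ | $5k+6$ | $k/4+2\ge2$ |
| $k\le-2$ | $0$ | $1/2-k\ge5/2$ |
| $k=-1$ and $A$ spans an edge | $1$ | $7/4$ |
| $k=-1$ and $A$ is independent | $0$ | $3/2$ |

In every row $m+|k|+1=O(\theta)$, so
$$p(G)\ge\frac12+\frac{(1-o(1))\,\theta}{\sqrt{\pi n}}.$$
In the last row $G$ has an independent set of size $n-1$, so $G\in\mathcal G_n$. This proves the lower bounds in (a) and (b).

### Upper bounds

For any $A\subseteq V$, a cycle with vertex set $S$ has at least $|S|-2|S\setminus A|=D_A$ edges inside $A$. So if the edges of $G[A]$ form a matching $M$, then $p(G)\le\mathbb P(D_A\le M_S)$.

For $G\in\mathcal G_n$, let $A$ be the independent part of size $n-1$. Lemma 7 with $k=-1$ and $m=0$ gives the upper bound in (a).

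To see that $7/4$ is best possible, start from this graph. Choose distinct $a,a'\in A$ and distinct non-adjacent $b,b'\notin A$. Replace the edges $ab,a'b'$ by $aa',bb'$. The resulting graph $G'$ is $(n+1)$-regular.

An independent set of $G'$ has at most $n-2$ vertices if it lies in $A$, at most $(n+1)/2$ if it avoids $A$, and at most two otherwise. Thus $G'\notin\mathcal G_n$. Since $G'[A]$ has exactly one edge, Lemma 7 with $k=-1$ and $m=1$ gives
$$p(G')\le\frac12+\frac{7/4+o(1)}{\sqrt{\pi n}}.$$
This completes (a) and (b). The last sentence of Theorem 1 follows because $7/4>3/2$. ∎
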